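\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\hh}{\hat h}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{vojta}{Vojta's inequality}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Uniform Bounds for Integral Points in Orbits on $\PP^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silverman conjectured that the number of integers in an orbit of an affine minimal rational function, whose second iterate is not a polynomial, is bounded in terms of the degree alone. We deduce this conjecture from Vojta's height inequality for algebraic points of bounded degree, two proofs of which have recently been announced. The argument works in every dimension and over every number field. For a minimal endomorphism of $\PP^N$ and a divisor $D$ with a suitable iterated preimage, we show that the $(S,D)$-integral points of any orbit lie on a hypersurface of bounded degree. The bound depends only on numerical data and on the number of places in $S$. More precisely, we obtain a uniform lower bound for the radicals of the denominators along an orbit. We finish with examples and some remaining questions.
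\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be a self-map of a variety over a number field, and write $\phi^m$ for its $m$-th iterate. A basic problem of arithmetic dynamics is to decide how many points of an orbit $\OO_\phi(P)=\{\phi^m(P):m\ge0\}$ can be integral. For $\phi\in\QQ(z)$ of degree at least $2$, Silverman \cite{Sil93} proved that $\OO_\phi(P)\cap\ZZ$ is finite unless $\phi^2$ is a polynomial. The size of this set is not bounded in terms of the degree, because conjugation by $z\mapsto az$ can clear as many denominators as we like. Such a conjugation inflates the resultant, however, and Silverman conjectured that there is no other obstruction.

Let $\Res(\phi)$ be the absolute value of the resultant of a primitive pair of integral forms defining $\phi$. One calls $\phi$ \emph{affine minimal} if no conjugate of $\phi$ by an affine map over $\QQ$ has smaller resultant.

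\begin{conjecture}[Silverman {\cite[Conjecture 3.47]{Sil07}}]\label{con:sil}
For each $d\ge2$ there is a constant $C(d)$ with the following property. If $\phi\in\QQ(z)$ is affine minimal of degree $d$, if $\phi^2$ is not a polynomial, and if $P\in\QQ$ has infinite orbit, then $\#(\OO_\phi(P)\cap\ZZ)\le C(d)$.
\end{conjecture}

Hsia and Silverman \cite{HS} made the finiteness theorem quantitative. Their bound contains a term $\log^+_d(h(\phi)/\hh_\phi(P))$, so it is not uniform. Gunther and Hindes \cite{GH} studied averages over $P$, and Bruin and Molnar \cite{BM} found minimal maps of degrees $2$ and $3$ with $8$ and $10$ integers in an orbit. Neighbouring uniformity problems have been reduced to standard Diophantine conjectures, for $S$-units in orbits in \cite{KLSTYZ} and for small points of polynomials by Looper \cite{Loo}. In higher dimension, Yasufuku \cite{Yas} showed under Vojta's conjecture that the integral points of an orbit are not Zariski dense, provided that some iterated preimage of the divisor contains a normal crossings divisor of degree at least $N+2$. That result concerns a fixed map and a fixed orbit.

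Our results rest on one deep input, Vojta's height inequality for algebraic points of bounded degree, which we state in Section~\ref{sec:background}. It was conjectured in \cite{Voj}. Two proofs of a stronger form were announced in December 2026, one by Alp\"oge and a collaborator and one by OpenAI; see \cite[\S1]{Lev}. We have not verified those proofs, so we keep the inequality as an explicit hypothesis in our statements. Everything else that we use is established.

\begin{theorem}[cf.\ Corollary \ref{cor:line}]\label{thm:intro1}
Vojta's inequality implies Conjecture \ref{con:sil}.
\end{theorem}

This is the one-dimensional case of a theorem on $\PP^N$. Let $K$ be a number field and $S$ a finite set of places containing the archimedean ones. We call an endomorphism $\phi$ of $\PP^N$ over $K$ \emph{$S$-minimal} if it has good reduction at every place $v\notin S$ at which some $\PGL_{N+1}(K)$-conjugate of $\phi$ has good reduction. This is weaker than having minimal resultant, and it puts no limit on the number of places of bad reduction. A point is \emph{$(S,D)$-integral} if it does not reduce into the hypersurface $D$ at any place outside $S$.

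\begin{theorem}[cf.\ Corollary \ref{cor:integral}]\label{thm:intro2}
Assume Vojta's inequality. Let $\phi$ be an $S$-minimal endomorphism of $\PP^N$ of degree $d\ge2$, and let $D$ be a hypersurface, both defined over $K$. Suppose that $\phi^{-n}(D)$ contains, over $\Qb$, a normal crossings divisor of degree at least $N+3$. Then for every $P\in\PP^N(K)$ the $(S,D)$-integral points of $\OO_\phi(P)$ lie on a hypersurface whose degree is bounded in terms of $N$, $d$, $\deg D$, $n$ and $\#S$ only.
\end{theorem}

Both statements follow from Theorem \ref{thm:main}. It says that, off a hypersurface of bounded degree, the logarithm of the radical of the denominator of an orbit point exceeds a uniform multiple of its canonical height.

We now describe the proof. As in \cite{Sil93,Yas}, we use the fact that orbit points have rational preimages in order to replace $D$ by an iterated preimage. Integral points then lift, with controlled ramification, to a cyclic cover of general type. Vojta's inequality for the family of these covers bounds their heights linearly in the height of the data, in the manner of Ih \cite{Ih}. Since canonical heights grow geometrically along an orbit, only an initial segment remains. Its points have canonical height much smaller than the height of the data, and a priori there can be arbitrarily many of them.

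To treat this segment we use fibre powers, a device of Caporaso, Harris and Mazur \cite{CHM} that Abramovich extended to higher dimension and to stably integral points \cite{Abr1,Abr2}. Our points need not be stably integral, and the number of bad places is unbounded. However, all the lifts ramify at a common set of primes, so on the $k$-th fibre power the discriminant term is paid once and not $k$ times. This forces the cover to have small height in moduli. By pulling back a fixed number of extra times, we arrange that the cover determines the conjugacy class of $\phi$ up to finitely many choices. The data themselves then have small height in suitable coordinates, which gives a contradiction.

Section~\ref{sec:background} collects facts on heights and states Vojta's inequality. Section~\ref{sec:families} contains the fibre power argument and two finiteness lemmas. The main results are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} gives examples and open questions.

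\section{Background on Heights and Vojta's Inequality}\label{sec:background}

We write $h$ for the absolute logarithmic height. The height of a hypersurface, an endomorphism or an element of $\PGL_{N+1}$ is the projective height of its coefficients. All parameter spaces are taken with fixed projective embeddings. For an algebraic point $x$, we let $\QQ(x)$ be the field generated by the ratios of its coordinates, and we call $[\QQ(x):\QQ]$ the \emph{degree} of $x$.

For a finite set $T$ of primes put $\ell(T)=\sum_{p\in T}\log p$. For a number field $L$ put
\[
\mathfrak d(L)=\frac{\log|\mathrm{disc}\,L|}{[L:\QQ]},\qquad
\rho(L)=\ell(\{p: p\text{ ramifies in }L\}).
\]
We abbreviate $\mathfrak d(\QQ(x))$ and $\rho(\QQ(x))$ to $\mathfrak d(x)$ and $\rho(x)$. The following standard facts will be used repeatedly.

\begin{itemize}
\item[(H1)] Let $R\subset X\times Y$ be a constructible set over $\Qb$. There is a constant $C$ such that every nonempty fibre $R_x$ contains a point $y$ with $h(y)\le C(h(x)+1)$ and $[\QQ(x,y):\QQ(x)]\le C$. If $R_x$ is finite, all of its points satisfy these bounds. This follows by Noetherian induction from the case of a finite morphism.
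\item[(H2)] For an endomorphism $\phi$ of $\PP^N$ of degree $d\ge2$, the canonical height \cite{CS} is compatible with conjugation and satisfies $\hh_\phi\circ\phi=d\,\hh_\phi$ and $|\hh_\phi-h|\le C(N,d)(h(\phi)+1)$.
\item[(H3)] For points $x$ of degree at most $r$ we have $\mathfrak d(x)\le\rho(x)+C(r)$ and $\rho(x)\le C(r)(h(x)+1)$. If $a\ne0$ is an algebraic number of degree at most $r$, and $T$ is the set of primes below the places where $a$ is not a unit, then $\ell(T)\le2r\,h(a)$.
\end{itemize}

Suppose that an algebraic group acts on a variety over $\Qb$. By Rosenlicht's theorem and Noetherian induction, every invariant constructible set has a constructible subset that meets each of its orbits in a finite nonempty set. We call such a subset a \emph{slice}.

Our hypothesis is the case of the zero divisor in \cite[Conjecture 2.1]{Voj}.

\begin{vojta}
Let $X$ be a smooth projective variety over $\Qb$, with canonical divisor $K_X$ and an ample divisor $A$. Let $r\ge1$ and $\epsilon>0$. There are a proper closed subset $Z\subset X$ and a constant $C$ such that
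\[
h_{K_X}(x)\le\mathfrak d(x)+\epsilon\,h_A(x)+C
\]
for all $x\in X(\Qb)\setminus Z$ of degree at most $r$.
\end{vojta}

It is essential for us that the coefficient of $\mathfrak d(x)$ does not grow with $\dim X$.

Recall that $\phi$ has \emph{good reduction} at a finite place $v$ if it has a homogeneous lift $\Phi$ with $v$-integral coefficients and unit resultant.

\begin{lemma}\label{lem:models}
\emph{(i)} Let $\sigma\in\PGL_{N+1}(K)$. If $\phi$ has degree $d\ge 2$, and both $\phi$ and $\sigma\phi\sigma^{-1}$ have good reduction at $v$, then $\sigma\in\PGL_{N+1}(\OO_v)$.

\emph{(ii)} An affine minimal $\phi\in\QQ(z)$ is $\{\infty\}$-minimal.
\end{lemma}

\begin{proof}
Both parts are well known; compare \cite{BM}. For a lift with good reduction, the vectors in $\overline K_v^{\,N+1}$ with bounded orbit form the unit ball. Rescaling the lift rescales this ball. So a matrix for $\sigma$ carries the unit ball onto a ball centred at $0$, which gives (i).

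For (ii), suppose that $\sigma\phi\sigma^{-1}$ has good reduction at $p$. Write $\sigma=u\theta$, where $u\in\PGL_2(\ZZ_p)$ and $\theta(z)=p^az+b$ with $a\in\ZZ$ and $b\in\ZZ[1/p]$. Since $\theta\in\PGL_2(\ZZ_q)$ for all $q\ne p$, the number $\Res(\theta\phi\theta^{-1})$ is the prime-to-$p$ part of $\Res(\phi)$. Affine minimality gives $p\nmid\Res(\phi)$.
\end{proof}

\section{Families of Covers of General Type}\label{sec:families}

Let $B$ be a finite disjoint union of quasi-projective varieties over $\Qb$, and let $\WW\to B\times\PP^N$ be a finite morphism. We call this family \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item Every irreducible component of every geometric fibre $\WW_b$ has dimension $N$ and is of general type.
\item Any given variety over $\Qb$ is birational to a component of $\WW_b$ for only finitely many $b\in B(\Qb)$.
\end{itemize}
For a point $w\in\WW(\Qb)$ above $(b,y)$ we put $h(w)=h(b)+h(y)$. We say that a subset of $\WW_b$ \emph{lies over} a hypersurface of $\PP^N$ if its image is contained in that hypersurface.

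\begin{proposition}\label{prop:fibre}
Assume Vojta's inequality. Fix an admissible family and $r\ge1$, and consider only points $w$ of degree at most $r$.

\emph{(i)} There is a constant $C$ such that, for every $b$, the points $w\in\WW_b$ with
\[
h(w)>C\bigl(\rho(w)+h(b)+1\bigr)
\]
lie over a hypersurface of degree at most $C$.

\emph{(ii)} For every $\eta>0$ there is a constant $C_\eta$ with the following property. For every $b$ and every finite set $T$ of primes, the points $w\in\WW_b$ such that $\QQ(w)$ is unramified outside $T$ and
\[
h(w)>\eta\,\ell(T)+C_\eta
\]
lie over a hypersurface of degree at most $C_\eta$.
\end{proposition}

\begin{proof}
By Noetherian induction we may take $B$ irreducible, and it suffices to prove each assertion for $b$ in a dense open subset, which may depend on $\eta$. The components of the geometric generic fibre are defined over a finite cover of $B$, and we treat them one at a time.

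We apply weak semistable reduction \cite[Theorem 0.3 and \S6]{AK} to the chosen component. It gives a smooth projective variety $B'$, generically finite over $B$, and a weakly semistable projective morphism $\pi:X\to B'$ whose generic fibre is birational to that component. Each fibre power $X^k=X\times_{B'}\dots\times_{B'}X$ is again weakly semistable. In particular it is irreducible and has Gorenstein canonical singularities. Put $\omega=K_X-\pi^*K_{B'}$. Then
\begin{equation}\label{eq:canonical}
K_{X^k}=\sum_{i=1}^k\mathrm{pr}_i^*\,\omega+\pi^*K_{B'}.
\end{equation}

By admissibility, $\pi$ has general fibre of general type and has maximal variation. Koll\'ar's theorem \cite{Kol} says that $\pi_*\OO(j\omega)$ is then big for some $j>0$. As $\omega$ is also big on the generic fibre, $\omega$ is big on $X$. So we can fix an ample divisor $A$ on $X$, with $h_A\ge0$, and an integer $a>0$ such that $h_A\le a\,h_\omega+O(1)$ off a proper closed subset.

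After shrinking $B$, choose a lift $b'\in B'$ of each $b$. Apart from points lying over a hypersurface of bounded degree, a point $w$ of the corresponding component of $\WW_b$ comes from a point $x\in X_{b'}$. This point is rational over the compositum of $\QQ(w,b')$ with a fixed number field. By (H1) and (H3), the point $x$ has bounded degree, and
\begin{equation}\label{eq:compare}
h(w)\le c_1(h_A(x)+1),\qquad h(b')+\rho(b')\le c_1(h(b)+1).
\end{equation}
Here and below, $c_1,c_2,c_3$ do not depend on $k$.

Now apply Vojta's inequality on a resolution of $X^k$. Since $X^k$ has canonical singularities, the canonical divisor of the resolution is the pullback of \eqref{eq:canonical} plus an effective divisor. The pullback of $\sum\mathrm{pr}_i^*A$ is big. Hence for small enough $\epsilon$ the term involving $\epsilon$ is at most $\frac1{2a}\sum h_A(x_i)+O_k(1)$ off a proper closed subset. We obtain a proper closed subset $Z_k\subset X^k$, outside of which tuples of bounded degree satisfy
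\[
\frac1{2a}\sum_{i=1}^kh_A(x_i)\le\mathfrak d(x_1,\dots,x_k)+c_2\,h(b')+O_k(1).
\]
Together with \eqref{eq:compare} and (H3), this gives
\begin{equation}\label{eq:tuple}
\sum_{i=1}^kh(w_i)\le c_3\bigl(\rho(w_1,\dots,w_k)+h(b)\bigr)+C_k .
\end{equation}

Shrink $B$ again and enlarge $C_k$. We may then assume that, for each $b$, the tuples excluded from \eqref{eq:tuple} map into the zero set of a nonzero multihomogeneous form on $(\PP^N)^k$ of degree at most $C_k$ in each factor. Let $\Sigma$ be a set of points $w$ that does not lie over a hypersurface of degree at most $C_k$. Choosing one coordinate at a time, we find a tuple in $\Sigma^k$ at which this form does not vanish. That tuple satisfies \eqref{eq:tuple}.

Taking $k=1$ proves (i). For (ii), take $k\ge2c_3\max(1,1/\eta)$, and suppose that the fields of the points of $\Sigma$ are unramified outside $T$. The same is true of their compositum, so $\rho(w_1,\dots,w_k)\le\ell(T)$. Since $h(w_i)\ge h(b)$, the term $c_3h(b)$ is at most half of the left side of \eqref{eq:tuple}. Therefore some $w_i$ satisfies
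\[
h(w_i)\le\frac{2c_3}{k}\,\ell(T)+2C_k\le\eta\,\ell(T)+2C_k .
\]
So the points that violate this bound lie over a hypersurface of degree at most $C_k$.
\end{proof}

We now construct the family that we need. Fix $d\ge2$ and $e\ge N+3$, and from now on put
\[
m=(N+1)^2 .
\]
Consider the pairs $(E,g)$ in which $E$ is a normal crossings divisor of degree $e$ in $\PP^N$ and $g$ is an endomorphism of degree $d^m$. They form a constructible set, on which $\PGL_{N+1}\times\PGL_{N+1}$ acts by
\[
(\alpha,\beta)\cdot(E,g)=(\alpha E,\ \alpha g\beta^{-1}).
\]
Let $B$ be a slice for this action. For $b=(E_b,g_b)\in B$ put $h(b)=h(E_b)+h(g_b)$. Let $F_b$ be the equation of $E_b$ and $G_b$ the lift of $g_b$, each normalized so that its first nonzero coefficient is $1$. We split $B$ into locally closed pieces on which $F_b$ and $G_b$ vary algebraically. Finally, define $\WW_b$ in the total space of $\OO_{\PP^N}(d^m)$ by
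\begin{equation}\label{eq:family}
t^e=F_b(G_b(y)).
\end{equation}

\begin{lemma}\label{lem:admissible}
The family \eqref{eq:family} is admissible.
\end{lemma}

\begin{proof}
Let $V_b\subset\PP^{N+1}$ be the irreducible hypersurface $t^e=F_b(x)$. Its singularities are \'etale locally of the form $t^e=x_1\cdots x_j$. They are toric and Gorenstein, hence canonical. Its canonical bundle $\OO(e-N-2)$ is ample. Thus $V_b$ is of general type and is its own canonical model. Every component of $\WW_b$ has dimension $N$ and is finite over $V_b$, so it is of general type as well.

Now fix a variety $W$ that is birational to a component of $\WW_b$. Only finitely many subfields of $\Qb(W)$ are function fields of varieties of general type. This is the Iitaka--Severi theorem \cite{Mae,HM}. So there are finitely many possibilities for the subfield $\Qb(V_b)$, and this subfield determines its canonical model $V_b$.

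The group $\mathrm{Aut}(V_b)$ is finite, so there are finitely many possibilities for the quotient $V_b\to V_b/\mu_e\cong\PP^N$ and for its branch divisor $E_b$. The function field of the source of $g_b$ is one of the finitely many fields between $\Qb(V_b/\mu_e)$ and $\Qb(W)$, and $g_b$ is the normalization of $V_b/\mu_e$ in that field. Hence $(E_b,g_b)$ belongs to one of finitely many orbits. Each orbit meets $B$ in a finite set.
\end{proof}

The point $b$ records an endomorphism only up to independent changes of coordinates on the source and the target. The next lemma shows that, for an $m$-th iterate, this almost determines the dynamical system.

\begin{lemma}\label{lem:rigid}
Let $g$ be an endomorphism of $\PP^N$ over $\Qb$. The endomorphisms $\phi$ of degree $d$ such that $\alpha\phi^m\beta^{-1}=g$ for some $\alpha,\beta\in\PGL_{N+1}(\Qb)$ fall into finitely many conjugacy classes. Each of them has a conjugate of height at most $C(N,d)(h(g)+1)$.
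\end{lemma}

\begin{proof}
Such a $\phi$ gives subfields $(\phi^j\beta^{-1})^*\Qb(\PP^N)$, for $0\le j\le m$, between $g^*\Qb(\PP^N)$ and $\Qb(\PP^N)$. There are only finitely many chains of such subfields. So we may consider only those $\phi$ that give the same chain as a fixed solution $\psi$. By uniqueness of normalization, there are then $a_0,\dots,a_m\in\PGL_{N+1}$ with
\[
a_{j-1}\phi=\psi a_j\qquad(1\le j\le m).
\]
Put $c_j=a_{j+1}a_j^{-1}$ for $0\le j<m$. Then $a_0\phi a_0^{-1}=\psi c_0$, and $c_{j-1}\psi=\psi c_j$ for $1\le j<m$.

For $i\ge0$ consider the algebraic group
\[
\Gamma_i=\{(u_0,\dots,u_i)\in\PGL_{N+1}^{\,i+1}:\ u_{j-1}\psi=\psi u_j\text{ for }1\le j\le i\}.
\]
Let $p,q:\Gamma_{i+1}\to\Gamma_i$ forget the last and the first entry, respectively. The kernel of $p$ consists of deck transformations of $\psi$, so it is finite. Thus $\dim\Gamma_i$ is nonincreasing in $i$. As $\dim\Gamma_0=m-1$, there is an $i\le m-1$ with $\dim\Gamma_{i+1}=\dim\Gamma_i$. Note that $(c_0,\dots,c_i)\in\Gamma_i$.

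Let $\Gamma_{i+1}$ act on $\Gamma_i$ by $u\cdot c=q(u)\,c\,p(u)^{-1}$. This replaces $\psi c_0$ by
\[
\psi u_1c_0u_0^{-1}=u_0(\psi c_0)u_0^{-1},
\]
so the conjugacy class of $\psi c_0$ is constant on orbits. If $u$ fixes $c$, then $u_0$ commutes with $\psi c_0$. An endomorphism of degree at least $2$ commutes with only finitely many elements of $\PGL_{N+1}$ \cite{Levy}, and $u\mapsto u_0$ has finite kernel. So all stabilizers are finite. Every orbit therefore has dimension $\dim\Gamma_i$, and there are only finitely many orbits. This proves the first assertion.

For the second, restrict $\phi$ to a slice for the conjugation action. The relation between $g$ and $\phi$ is then constructible with finite fibres, and (H1) applies.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

We begin with the most precise statement. Given $K$, $S$, $\phi$, $D$ and a point $Q\in\PP^N(K)\setminus D$, consider the places $v\notin S$ at which $\phi$ has good reduction and $Q$ reduces into $D$. Let $R(Q)$ be the set of primes below these places, and put $\rad(Q)=\ell(R(Q))$.

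\begin{theorem}\label{thm:main}
Assume Vojta's inequality. Given $N,\delta,s\ge1$, $d\ge2$ and $n\ge0$, there are constants $c>0$ and $C$ with the following property.

Let $K$ be a number field, and let $S$ be a set of at most $s$ places containing the archimedean ones. Let $\phi$ be an $S$-minimal endomorphism of $\PP^N$ of degree $d$, and let $D$ be a hypersurface of degree at most $\delta$, both defined over $K$. Suppose that $\phi^{-n}(D)$ contains a normal crossings divisor $E$ over $\Qb$ of degree at least $N+3$. Then for every $P\in\PP^N(K)$ the set
\begin{equation}\label{eq:set}
\{Q\in\OO_\phi(P)\setminus D:\ \rad(Q)\le c\,\hh_\phi(Q)\}
\end{equation}
lies on a hypersurface of degree at most $C$.
\end{theorem}

\begin{proof}
In this proof ``bounded'' and $\ll$ refer to constants depending only on $N,d,\delta,n,s$. We have $[K:\QQ]\le2s$. The degree $e$ of $E$ is at most $\delta d^n$, so we may fix it. The divisor $E$ is defined over an extension of $K$ of bounded degree. The constant $c\le1$ will be chosen in Step 3.

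\smallskip
\emph{Step 1: coordinates.} By Northcott's theorem we can choose $\sigma\in\PGL_{N+1}(K)$ minimizing $h(\sigma\phi\sigma^{-1})+h(\sigma E)$. Let $v\notin S$ be a place of good reduction for $\sigma\phi\sigma^{-1}$. By $S$-minimality $\phi$ also has good reduction at $v$, so $\sigma\in\PGL_{N+1}(\OO_v)$ by Lemma~\ref{lem:models}. Consequently the change of coordinates by $\sigma$ does not enlarge any of the sets $R(Q)$. We make this change, and we will not use $S$-minimality again. Put
\[
H=1+h(\phi)+h(E).
\]
No further change of coordinates over $K$ can decrease $H$. We write $\hh=\hh_\phi$, so that $|\hh-h|\ll H$.

Let $\YY$ be the set of $y\in\OO_\phi(P)$ such that $Q_y=\phi^{n+m}(y)$ belongs to \eqref{eq:set}. The points $Q_y$ account for all but at most $n+m$ points of \eqref{eq:set}. So it is enough to place $\YY$ on a hypersurface of bounded degree.

\smallskip
\emph{Step 2: lifting to the cover.} Choose a lift $\Phi$ of $\phi$ and an equation $F$ of $E$, each with a coefficient equal to $1$. By (H1) there are $\alpha,\beta$, of bounded degree and of height $\ll H$, such that
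\[
b=(\alpha E,\ \alpha\phi^m\beta^{-1})\in B.
\]
In particular $h(b)\ll H$. Represent $\beta$ by a matrix with an entry equal to $1$. We then have an identity of forms $F_b\circ G_b\circ\beta=\kappa^e\,F\circ\Phi^m$, where $\kappa\neq0$ has bounded degree and height $\ll H$.

Let $L$ be the field generated over $\QQ$ by $\kappa$ and the coefficients of $\Phi,F,\beta,F_b,G_b$. Let $T_0$ consist of the primes that divide $e$, those that ramify in $L$, and those below a place where a coefficient of $\Phi$ or $F$ is not integral or the resultant of $\Phi$ is not a unit. By (H3) we have $\ell(T_0)\ll H$.

Let $y\in\PP^N(K)$ satisfy $Q_y=\phi^{n+m}(y)\notin D$. Represent $y$ by a vector with a coordinate equal to $1$, and choose $t$ with $t^e=F(\Phi^m(y))$. We have $t\ne0$ because $\phi^n(E)\subset D$. Then
\[
w(y)=(b,\ \beta y,\ \kappa t)
\]
is a point of $\WW_b$ of bounded degree.

We claim that a prime $p\notin T_0\cup R(Q_y)$ can ramify in $\QQ(w(y))$ only in the following two cases:
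\begin{itemize}
\item[(a)] $p$ ramifies in the subfield $\QQ(y)$ of $K$;
\item[(b)] $p$ lies below a place of $S$, and $\log p\ll\hh(y)+H$.
\end{itemize}
Indeed, suppose that $p$ ramifies in $\QQ(w(y))$ and that (a) fails. Then $p$ is unramified in $L(y)$, so $L(y,t)/L(y)$ is ramified at some place $u$ above $p$. Write $y=\lambda y'$ with $\lambda\in L(y)$ and $y'$ primitive at $u$. Then $t^e=\lambda^{ed^m}F(\Phi^m(y'))$. Since $p\nmid e$, the number $F(\Phi^m(y'))$ is not a unit at $u$. By Gauss's lemma and good reduction, $Q_y$ reduces into $D$ at a place of $K$ above $p$. As $p\notin R(Q_y)$, that place is in $S$. Moreover, either $t$ or a nonzero coordinate of $y$ is a nonunit at some place above $p$. So (H3) gives $\log p\ll h(y)+H$, and the claim is proved.

In case (a), note that $\rho(y)\ll\hh(y)+H$ by (H3). Let $\Xi$ be the set consisting of $0$, the numbers $\log p$ for $p$ below $S$, and the numbers $\rho(K')$ for subfields $K'\subset K$. There are boundedly many such primes and subfields. The claim shows that for each $y$ there is $\xi(y)\in\Xi$ with
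\begin{equation}\label{eq:scale}
\xi(y)\le C_1(\hh(y)+H),\qquad \rho(w(y))\ll H+\xi(y)+\rad(Q_y),
\end{equation}
where $C_1$ is bounded.

\smallskip
\emph{Step 3: points that are not small.} Apply Proposition~\ref{prop:fibre}(i) to the family of Lemma~\ref{lem:admissible}. Since $h(b)\ll H$ and $h(\beta)\ll H$, every $y$ as in Step 2 that lies outside a hypersurface of bounded degree satisfies
\[
\hh(y)\le C_2\bigl(H+\xi(y)+\rad(Q_y)\bigr),
\]
with $C_2\ge1$ bounded. Put $c=1/(2C_2d^{n+m})$. For $y\in\YY$ we then have $C_2\rad(Q_y)\le\hh(y)/2$, and so $\hh(y)\le2C_2(H+\xi(y))$. By \eqref{eq:scale}, either $\hh(y)\le4C_2H$, or $\xi(y)>0$ and
\[
\frac{\xi(y)}{2C_1}\le\hh(y)\le4C_2\,\xi(y).
\]
For $a>0$ and $\lambda\ge1$, at most $1+\log_d\lambda$ points of an orbit have canonical height in $[a,\lambda a]$. Hence, for any $\eta\in(0,1]$, the points $y\in\YY$ with $\hh(y)>\eta H$ lie on a hypersurface of degree $\ll1+\log(1/\eta)$.

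\smallskip
\emph{Step 4: small points.} It remains to treat
\[
\YY_\eta=\{y\in\YY:\hh(y)\le\eta H\}
\]
for one value of $\eta$ depending only on $N,d,\delta,n,s$. The canonical heights along the orbit are all zero or form a geometric progression. Therefore
\[
\sum_{y\in\YY_\eta}\rad(Q_y)\le\sum_{y\in\YY_\eta}\hh(Q_y)\ll H .
\]
For $y\in\YY_\eta$, each subfield that occurs in (a) has $\rho\ll H$, and each prime that occurs in (b) has $\log p\ll H$. There are boundedly many of both. So all the fields $\QQ(w(y))$ with $y\in\YY_\eta$ are unramified outside a single set $T$ with $\ell(T)\ll H$.

From here on, implied constants do not depend on $\eta$. Put $M=\eta H+C_\eta$, where $C_\eta\ge1$ is the constant of Proposition~\ref{prop:fibre}(ii). After discarding the points on a hypersurface of degree at most $C_\eta$, every $y\in\YY_\eta$ satisfies
\begin{equation}\label{eq:small}
h(b)+h(\beta y)\ll M .
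\end{equation}
Consider the images $\phi^m(y)$ of the remaining points. If no $N+2$ of them are in general position, they lie on at most $N+1$ hyperplanes, and we are done. Otherwise choose $z_i=\phi^m(y_i)$, for $0\le i\le N+1$, in general position. Let $\tau\in\PGL_{N+1}(K)$ carry them to the standard projective frame. We estimate the heights of $E$ and $\phi$ in these new coordinates.

By \eqref{eq:small}, the points $\alpha z_i=g_b(\beta y_i)$ have height $\ll M$. The map $\tau\alpha^{-1}$ carries them to the standard frame, so $h(\tau\alpha^{-1})\ll M$. Since $\tau E=\tau\alpha^{-1}E_b$, we get
\[
h(\tau E)\ll M .
\]
By Lemma~\ref{lem:rigid} and \eqref{eq:small}, there is $\gamma\in\PGL_{N+1}(\Qb)$ such that $\psi=\gamma\phi\gamma^{-1}$ has height $\ll M$. We have $\hh_\psi(\gamma z_i)=\hh(z_i)\le d^m\eta H$, so (H2) gives $h(\gamma z_i)\ll M$. As before it follows that $h(\tau\gamma^{-1})\ll M$, and hence
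\[
h(\tau\phi\tau^{-1})\ll M .
\]
Since $\tau$ is defined over $K$, the choice of coordinates in Step 1 now yields
\[
H\le C_3(\eta H+C_\eta),
\]
with $C_3\ge1$ bounded and independent of $\eta$. We fix $\eta=1/(2C_3)$. Then $H$ is bounded. The points of $\YY_\eta$ thus have bounded height and bounded degree, so their number is bounded by Northcott's theorem.
\end{proof}

Theorem~\ref{thm:intro2} is the following special case.

\begin{corollary}\label{cor:integral}
Under the hypotheses of Theorem~\ref{thm:main}, the $(S,D)$-integral points of $\OO_\phi(P)$ lie on a hypersurface of degree at most $C(N,d,\delta,n,s)$.
\end{corollary}

\begin{proof}
An $(S,D)$-integral point $Q$ lies off $D$ and has $\rad(Q)=0$.
\end{proof}

\begin{remark}
Integrality is used only at places of good reduction. The same conclusion therefore holds if we allow arbitrary denominators at all bad places, however many there are.
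\end{remark}

On the projective line the number $n$ can be chosen independently of the map. This gives Theorem~\ref{thm:intro1}.

\begin{corollary}\label{cor:line}
Assume Vojta's inequality. For $d\ge2$ and $s\ge1$ there is a constant $C(d,s)$ with the following property. Let $K$ be a number field, let $\#S\le s$, and let $\phi\in K(z)$ be $S$-minimal of degree $d$, with $\phi^2$ not a polynomial. Then every orbit of $\phi$ in $\PP^1(K)$ contains at most $C(d,s)$ points that are $S$-integers. In particular, Conjecture~\ref{con:sil} holds.
\end{corollary}

\begin{proof}
We check that $\phi^{-7}(\infty)$ has at least four points, by the Riemann--Hurwitz argument of \cite{Sil93}. The numbers $\nu_j=\#\phi^{-j}(\infty)$ are nondecreasing. If $\nu_j=\nu_{j-1}$, then $\phi$ is totally ramified at every point of $\phi^{-j}(\infty)$.

Suppose that $\nu_6\le2$, and choose points $p_0=\infty,p_1,\dots,p_6$ with $\phi(p_j)=p_{j-1}$. At most one of $p_1,\dots,p_6$ is not totally ramified, so three consecutive ones are. As $\phi$ has at most two totally ramified points, two of these three coincide. Then $\infty$ belongs to a totally ramified cycle of length at most $2$, so $\phi^2$ is a polynomial, a contradiction. Thus $\nu_6\ge3$, and $\nu_7\ge3d-(2d-2)\ge4$.

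Now apply Corollary~\ref{cor:integral} with $N=1$, $D=\infty$ and $n=7$. A hypersurface of degree at most $C$ in $\PP^1$ has at most $C$ points. The last assertion follows from Lemma~\ref{lem:models}(ii).
\end{proof}

\section{Examples and Further Questions}\label{sec:examples}

We first note that the geometric hypothesis holds for a general map.

\begin{example}\label{ex:general}
Let $D$ be the hyperplane at infinity in $\PP^N$, and let $n$ be the least integer with $d^n\ge N+3$. The endomorphisms $\phi$ of degree $d$ for which $(\phi^n)^*D$ is smooth form a Zariski open set. By Bertini's theorem it contains a conjugate of every endomorphism of degree $d$, so it is dense. Assume Vojta's inequality, and let $\phi$ be an $\{\infty\}$-minimal map over $\QQ$ in this open set. Then for every rational point $P$, the set $\OO_\phi(P)\cap\ZZ^N$ is annihilated by a nonzero polynomial whose degree is bounded in terms of $N$ and $d$.
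\end{example}

When $N\ge2$, the hypersurface in our conclusion cannot be replaced by a finite set.

\begin{example}\label{ex:line}
On $\PP^2$ take $D=(Z=0)$ and
\[
\phi=[X^5:Y^5:Z^5+X^4Y+Y^5].
\]
This map has good reduction everywhere. The binary form $X^4Y+Y^5$ has distinct roots, so $\phi^*D$ is a smooth quintic, and the hypotheses of Theorem~\ref{thm:intro2} hold with $n=1$. The orbit of $[2:0:1]$ consists of the infinitely many integral points $[2^{5^j}:0:1]$, all of which lie on the line $Y=0$.
\end{example}

Several questions remain. First, our cyclic cover is of general type only when $\deg E\ge N+3$, whereas degree $N+2$ suffices for the non-uniform theorem of \cite{Yas}. We expect Theorem~\ref{thm:intro2} to hold whenever $\PP^N\setminus\phi^{-n}(D)$ is of log general type, with a bound that does not depend on $n$. Second, our proof says nothing about the growth of $C(d)$ in Conjecture~\ref{con:sil}, because the constant involves the exceptional sets of Vojta's inequality on high fibre powers. Is it polynomial in $d$? Third, Step 3 of the proof of Theorem~\ref{thm:main} uses the sparseness of heights along a single orbit. It would be interesting to know whether one hypersurface of bounded degree contains all the integral points of $\phi^j(\PP^N(K))$, for a suitable bounded $j$.

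\end{document}
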